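\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\TV}{TV}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rmin}{R_{\min}}
\newcommand{\Rmax}{R_{\max}}
\renewcommand{\leq}{\leqslant}
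\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The exact minimax rate for the reach]{Estimating the reach of a manifold\\ adaptively and at the exact minimax rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minimax rate for estimating the reach of a $d$-dimensional $\cC^k$ submanifold from $n$ independent sample points. For every real $k>2$ it is $n^{-(k-2)/d}$, and it is $n^{-k/d}$ when the reach is attained at a bottleneck. This removes the logarithmic factors from the bounds of Aamari, Berenfeld and Levrard [Ann. Statist. \textbf{51}, 1086--1108 (2023)]. Both rates are achieved by a single estimator which is not given the dimension, the smoothness, or any other parameter of the model. For the faster rate, this estimator requires a gap of order $(\log n/n)^{(k-2)/d}$ between the reach and the least radius of curvature. We show that for $k\geq4$ every estimator that adapts to the smoothness requires such a gap, and that no gap is required when the model is known.
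\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
The reach of a submanifold $\M\subseteq\RR^D$, introduced by Federer \cite{Fed}, controls both the curvature of $\M$ and the distance between its different sheets. Most guarantees in manifold learning are expressed in terms of it, and many algorithms take it as an input. One would therefore like to estimate it from a sample, as accurately as possible and without first having to supply other regularity parameters.

The minimax study of this problem was begun by Aamari, Kim, Chazal, Michel, Rinaldo and Wasserman \cite{AKC}. For $d$-dimensional $\cC^3$ submanifolds whose tangent spaces are observed, they obtained the rate $n^{-2/(3d-1)}$. They also showed that no estimator is uniformly consistent when the only regularity assumption on $\M$ is a lower bound on the reach, which corresponds to smoothness $k=2$. Berenfeld, Harvey, Hoffmann and Shankar \cite{BHHS} treated $\cC^k$ submanifolds, for integers $k\geq3$, with only the points observed. Using the convexity defect function, they proved the upper bounds $(\log n/n)^{1/d}$ for $k=3$ and $(\log n/n)^{k/(2d)}$ for $k\geq4$. They proved the lower bound $n^{-(k-2)/d}$ in general, and $n^{-k/d}$ when the reach is attained at a bottleneck.

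To our knowledge, the best upper bounds so far are those of Aamari, Berenfeld and Levrard \cite{ABL}, namely $(\log n/n)^{(k-2)/d}$ and $(\log n/n)^{k/d}$ respectively. Their estimator is tuned using $d$, $k$ and the constants that define the model. Under weaker hypotheses, consistent estimators are given in \cite{CFM,Cot}, but these do not exploit higher smoothness. For the estimation of a $\cC^2$ manifold itself, a procedure that adapts to unknown parameters is due to Divol \cite{Div}.

Two questions remain. The first is whether the logarithm is necessary. It comes from the largest hole in the sample, and it cannot be avoided when a $\cC^2$ manifold is estimated in Hausdorff distance \cite{KZ}. The second is what it costs not to know the model. We show that the logarithm can be removed, and that no knowledge of the model is needed to remove it.

\subsection{Main results}
All submanifolds are compact, without boundary, at least $\cC^2$, and of dimension $1\leq d<D$.

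\begin{definition}[Federer \cite{Fed}]
The \emph{reach} $R=R(\M)$ is the supremum of those $r$ for which every point at distance less than $r$ from $\M$ has a unique nearest point in $\M$.
\end{definition}

The \emph{local reach} $R_\ell\geq R$ is the least radius of curvature of a geodesic of $\M$. A \emph{bottleneck} is a pair $p,q\in\M$ with $|p-q|=2R$ and $q-p\perp T_p\M$. There is one whenever $R<R_\ell$.

For real $k>2$, the model $\cP^k$ consists of the distributions with density at least $f_{\min}$ on a $d$-dimensional submanifold which has reach at least $\Rmin$ and local parametrizations bounded by $L$ in $\cC^k$; see Section \ref{sec:frame}. For integer $k$ it contains the models of \cite{BHHS,ABL}. For $\alpha>0$, the submodel $\cP^k_\alpha$ is defined by the condition $R\leq R_\ell-\alpha$. We write $\EE$ for the expectation over an independent sample $X_1,\dots,X_n$ from $P$, and $R$ for the reach of the support of $P$. In the next two theorems, $c$ and $C$ are positive and depend only on $d,k,\Rmin,L,f_{\min}$.

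\begin{mainthm}\label{main1}
There is an estimator $\widehat R$, a function of the sample alone, with the following property. For all $1\leq d<D$, all real $k>2$, all $\Rmin,L,f_{\min}>0$ and all $n\geq3$,
\[
\sup_{P\in\cP^k}\EE|\widehat R-R|\leq Cn^{-(k-2)/d},
\]
and, for every $\alpha>0$,
\[
\sup_{P\in\cP^k_\alpha}\EE|\widehat R-R|\leq Cn^{-k/d}+Cn^{-(k-2)/d}\exp\big(-cn\alpha^{d/(k-2)}\big).
\]
\end{mainthm}

The second bound is of order $n^{-k/d}$ for fixed $\alpha$. It remains so as long as $\alpha$ exceeds a large multiple of $(\log n/n)^{(k-2)/d}$. The next theorem says that this restriction disappears when the model is known, and that both rates are exact.

\begin{mainthm}\label{main2}
Let $k>2$. There is an estimator $\widetilde R$, depending on the parameters of $\cP^k$, whose risk is at most $Cn^{-(k-2)/d}$ for every $P\in\cP^k$, and at most $Cn^{-k/d}$ if the support of $P$ has a bottleneck.

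Conversely, if $L$ is large enough and $f_{\min}$ is small enough, depending on $d,k,\Rmin$, then there is $\alpha_0>0$ such that, for large $n$ and all $0<\alpha\leq\alpha_0$,
\[
\inf_{R^*}\sup_{P\in\cP^k}\EE|R^*-R|\geq cn^{-(k-2)/d},
\qquad
\inf_{R^*}\sup_{P\in\cP^k_\alpha}\EE|R^*-R|\geq cn^{-k/d},
\]
where $R^*$ ranges over all estimators.
\end{mainthm}

For integer $k$ these two lower bounds are due to \cite[Theorem 7.1]{BHHS}, and we only check that their method applies to real $k$. Our last result shows that the restriction on $\alpha$ is a necessary cost of adaptation.

\begin{mainthm}\label{main3}
Let $k>2$, $l=\max\{k,4\}$ and $k'>l$. If $L$ is large enough and $f_{\min}$ is small enough, depending on $d,k,k',\Rmin$, then there is $a>0$ such that, with
\[
\alpha_n=a\,(\log n/n)^{(l-2)/d},
\]
no sequence of estimators has both maximal risk $O(n^{-(k'-2)/d})$ over $\cP^{k'}$ and maximal risk $O(n^{-k/d})$ over $\cP^k_{\alpha_n}$.
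\end{mainthm}

Thus for $k\geq4$ the gap required in Theorem \ref{main1} has the smallest possible order, logarithm included. For $2<k<4$ some gap is still necessary, but we do not determine its order.

The logarithm can be removed because $1/R$ is a supremum. We cover $\M$ by polynomial patches, whose size follows the local spacing of the sample. We compute curvatures and Federer's quotients on the patches, subtract an error bound from each, and take the maximum. Patches lying over large holes are inaccurate, but they are penalized accordingly and do not raise the maximum. For the maximum to be large enough, we need accuracy only at the one or two points where the reach is attained. These points do not depend on the sample, so the holes around them have size of order $n^{-1/d}$.

Adaptation takes two further steps. We fit the patches in a way that is optimal for all $k$ simultaneously (Proposition \ref{prop:fit}). We then estimate all the error bounds from a second half of the sample, by an argument that uses no union bound (Proposition \ref{prop:cal}).

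Several of the ingredients have precedents. One-sidedness is exploited in \cite{AKC}, where the estimator with known tangent spaces never falls below $R$, and in \cite{Cot}. Polynomial patches are used for manifold and curvature estimation in \cite{AL,ABL}. Krieg and Sonnleitner \cite{KS} remove logarithms in $L^q$ approximation by working with the local size of holes. Correcting estimates for their precision before maximizing is the principle behind the intersection bounds of \cite{CLR}.

\subsection{Organization of the paper}
Sections \ref{sec:geom} and \ref{sec:frame} collect the geometry of the reach and define the model. Section \ref{sec:patch} constructs the patches, and Section \ref{sec:approx} compares their geometry with that of $\M$. The two estimators are defined and analysed in Section \ref{sec:upper}. Section \ref{sec:lower} contains the lower bounds.

\section{Geometry of the reach}\label{sec:geom}

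Balls are closed. For a linear subspace $H$, we write $\pi_H$ for the orthogonal projection onto $H$ and $B_H(r)$ for the ball of radius $r$ about the origin of $H$. Operator norms are denoted by $\|\cdot\|$. If $\II_p$ is the second fundamental form of $\M$ at $p$, we put $\|\II_p\|=\max_{|u|=1}|\II_p(u,u)|$. It is convenient to work with the reciprocals
\[
\kappa=1/R,\qquad \kappa_\ell=1/R_\ell=\max_{p\in\M}\|\II_p\|.
\]
For distinct $p,q\in\M$, set
\begin{equation}\label{eq:F}
\theta(p,q)=\frac{|\pi_{T_p\M}(q-p)|}{|q-p|},\qquad
F(p,q)=\frac{2\dist(q-p,T_p\M)}{|q-p|^2}=\frac{2\sqrt{1-\theta(p,q)^2}}{|q-p|}.
\end{equation}
We use the following known facts.

\begin{theorem}\label{thm:known}
Let $\M\subseteq\RR^D$ be a submanifold.
\begin{enumerate}
\item[(i)] \cite[Theorem 4.18]{Fed} We have $\kappa=\sup_{p\neq q}F(p,q)$. In particular $\kappa_\ell\leq\kappa$.
\item[(ii)] \cite{BLW} Points $p,q\in\M$ with $|p-q|<2R$ are joined by a path in $\M$ of length at most $2R\arcsin(|p-q|/2R)$. The intersection of $\M$ with a ball of radius less than $R$ is connected.
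\item[(iii)] \cite[Theorem 4.19]{Fed} If $\Xi$ is a $\cC^2$ diffeomorphism of $\RR^D$ such that $\|\dd\Xi-I\|$ and $\|\dd^2\Xi\|$ are at most $\epsilon<1$ everywhere, then $\kappa(\Xi(\M))\leq((1+\epsilon)\kappa(\M)+\epsilon)/(1-\epsilon)^2$.
\end{enumerate}
\end{theorem}

On chords shorter than $2R$, the quotient $F$ is controlled by the curvature alone. This can be deduced from \cite[Section 4.1]{BHHS}; we give a direct proof.

\begin{lemma}\label{lem:short}
If $0<|p-q|<2R$, then $F(p,q)\leq\kappa_\ell$.
\end{lemma}

\begin{proof}
Write $r=R_\ell$. A shortest geodesic from $p$ to $q$ has curvature at most $1/r$, and by Theorem \ref{thm:known}(ii) its length is less than $\pi R\leq\pi r$. Let $\nu$ be a unit normal vector at $p$ and let $z=p+r\nu$. Extend the geodesic backwards from $p$, along the circle with centre $z$ tangent to it at $p$, until the total length is $\pi r$. We obtain a unit speed $\cC^1$ curve $\sigma$ on $[-\pi r/2,\pi r/2]$ whose tangent vector turns at speed at most $1/r$. Hence $\langle\sigma'(t),\sigma'(0)\rangle\geq\cos(t/r)$, and by integration the endpoints of $\sigma$ are at least $2r$ apart.

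One endpoint is at distance $r$ from $z$ and the other is $q$. Thus $|q-z|\geq r$, that is, $2r\langle q-p,\nu\rangle\leq|q-p|^2$. Now maximize over $\nu$.
\end{proof}

This recovers the dichotomy of \cite[Theorem 3.4]{AKC}.

\begin{corollary}\label{cor:dich}
Either $\kappa=\kappa_\ell$ or $\M$ has a bottleneck.
\end{corollary}

\begin{proof}
If $\kappa>\kappa_\ell$, then the supremum of $F$ is attained on the compact set of pairs with $|p-q|\geq2R$. By \eqref{eq:F}, such a pair has $F=1/R$ only if $|p-q|=2R$ and $\theta(p,q)=0$.
\end{proof}

\section{Geometrical and statistical framework}\label{sec:frame}

We use a H\"older version of the class of Aamari and Levrard \cite{AL}. Fix a real $k>2$ and put $m=\lceil k\rceil-1$, so that $2\leq m<k\leq m+1$.

\begin{definition}\label{def:class}
The class $\mathfrak C^k$ consists of the $d$-dimensional submanifolds $\M\subseteq\RR^D$ with $R(\M)\geq\Rmin$ which admit, for each $p\in\M$, a $\cC^m$ map
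\[
\psi_p\colon B_{T_p\M}(1/(4L))\to\M,\qquad \psi_p(v)=p+v+N_p(v),
\]
such that $N_p(0)=0$, $\dd_0N_p=0$ and
\[
\|\dd^j_vN_p\|\leq L\quad(2\leq j\leq m),\qquad \|\dd^m_vN_p-\dd^m_wN_p\|\leq L|v-w|^{k-m}.
\]
The model $\cP^k$ consists of the distributions on some $\M\in\mathfrak C^k$ whose density with respect to the volume measure is at least $f_{\min}$.
\end{definition}

We assume neither connectedness nor an upper bound on the density. In \cite{BHHS,ABL}, the submodel $\cP^k_\alpha$ is defined by $R_{\mathrm{wfs}}\leq R_\ell-\alpha$, where $R_{\mathrm{wfs}}$ is the weak feature size. For $\alpha>0$ this is our condition, since $R=\min\{R_\ell,R_{\mathrm{wfs}}\}$.

Until the end of Section \ref{sec:upper} we fix $P\in\cP^k$, with support $\M$. A \emph{constant} is a positive number depending only on $d,k,\Rmin,L,f_{\min}$. The constants $c$ and $C$ may change from line to line.

\begin{lemma}\label{lem:graph}
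Let $r_0=\min\{\Rmin/2,1/(16L)\}$. Let $x\in\M$, and let $H$ be a $d$-dimensional subspace with $\|\pi_H-\pi_{T_x\M}\|\leq1/4$. There is a $1$-Lipschitz map $g\colon B_H(2r_0)\to H^\perp$ with $g(0)=0$ whose graph $\{x+v+g(v)\}$ is contained in $\M$ and contains $\M\cap B(x,r_0)$. The derivatives of $g$ up to order $m$, and the $(k-m)$-H\"older seminorm of $\dd^mg$, are bounded by a constant.
\end{lemma}

\begin{proof}
The map $G=\pi_H(\psi_x-x)$ is the sum of a linear isomorphism $T_x\M\to H$ whose inverse has norm at most $4/3$ and a $\frac14$-Lipschitz map vanishing at $0$. By the contraction principle, $G$ has a $2$-Lipschitz inverse on $B_H(1/(8L))$. Put $g=\pi_{H^\perp}(\psi_x-x)\circ G^{-1}$. It is $1$-Lipschitz because $\pi_{H^\perp}\psi_x$ is $\frac12$-Lipschitz. The higher order bounds follow from the chain rule, on differentiating $G\circ G^{-1}=\mathrm{id}$ repeatedly.

The graph of $g$ is compact. Its part over the interior of $B_H(2r_0)$ is open in $\M$, and the remaining part avoids $B(x,r_0)$. So the graph meets $\M\cap B(x,r_0)$ in a nonempty open and closed subset. Theorem \ref{thm:known}(ii) completes the proof.
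\end{proof}

The graph of $g$ over a Borel set $A$ has probability at least $f_{\min}$ times the volume of $A$. This has the following standard consequences (compare \cite[Section 6]{BHHS}).

\begin{lemma}\label{lem:mass}
Let $p\in\M$ and $0<\epsilon\leq r\leq r_0$. Then $P(B(p,r))\geq cr^d$. The sets $\M\cap B(p,r)$ and $\M$ can be covered by $C(r/\epsilon)^d$ and $C\epsilon^{-d}$ balls of radius $\epsilon$ centred on $\M$, respectively. Moreover $R\leq R_\ell\leq\Rmax$ for a constant $\Rmax$.
\end{lemma}

\begin{proof}
The mass bound and the local covering follow from Lemma \ref{lem:graph} with $H=T_p\M$. The mass bound limits the size of an $\epsilon$-separated subset of $\M$, which gives the global covering. Taking $\epsilon=r_0$, we see that each component of $\M$ has diameter at most a constant $\Rmax$. If $q$ is a farthest point from $p$ in its component, then $\|\II_q\|\geq1/|p-q|\geq1/\Rmax$.
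\end{proof}

\section{Polynomial patches}\label{sec:patch}

Split the sample into $\X=\{X_i:i\leq\lceil n/2\rceil\}$ and the remaining points $\Y$, and put $\rho=1/\log n$. In this section we attach a patch to each $x\in\X$, using only $\X$.

For the analysis, let $\eta=n^{-1/d}\log^2n$, and let $\Omega$ be the event that every point of $\M$ is within $\eta$ of $\X$. Covering $\M$ by balls of radius $\eta/2$ gives
\begin{equation}\label{eq:Omega}
\PP(\Omega^c)\leq Cn\exp(-c\log^2n).
\end{equation}
In all the estimates of Sections \ref{sec:patch}--\ref{sec:upper}, we assume that $n$ exceeds a suitable constant. Our estimators of $R$ take values in $(0,\log n]$, so smaller $n$ are covered by enlarging $C$ in the theorems.

\subsection{Base planes}
Given $x\in\X$, start from $H=\{0\}$. As long as some $y\in\X\cap B(x,\rho)$ satisfies $\dist(y-x,H)>\rho/2$, take the first such $y$ and replace $H$ by the span of $H$ and $y-x$. Call the resulting subspace $H_x$, and equip it with the Gram--Schmidt basis of the selected vectors.

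If the $H_x$ do not have a common dimension $\widehat d\in\{1,\dots,D-1\}$, our estimators of $R$ return the value $\log n$. Otherwise we put $h=n^{-1/\widehat d}$ and continue.

\begin{lemma}\label{lem:plane}
On $\Omega$, every $x\in\X$ satisfies $\dim H_x=d$ and $\|\pi_{H_x}-\pi_{T_x\M}\|\leq C\rho$.
\end{lemma}

\begin{proof}
Each selected vector has length at most $\rho$ and is more than $\rho/2$ away from the span of its predecessors. By Theorem \ref{thm:known}(i), it is within $\rho^2/(2\Rmin)$ of $T_x\M$. By induction, the $j$th Gram--Schmidt vector, if it exists, is within $C\rho$ of $T_x\M$ for $j\leq d+1$. As $\rho$ is small, at most $d$ vectors are selected.

Suppose that fewer than $d$ are selected, and take a unit vector $u\in T_x\M$ orthogonal to $H_x$. Some $y\in\X$ is within $\eta$ of $\psi_x(3\rho u/4)$, and hence within $L\rho^2+\eta<\rho/4$ of $x+3\rho u/4$. The procedure could then have continued with $y$, a contradiction. So $H_x$ has dimension $d$ and has an orthonormal basis within $C\rho$ of $T_x\M$.
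\end{proof}

On $\Omega$ we therefore have $h=n^{-1/d}$, and Lemma \ref{lem:graph} applies to $H_x$. We denote the resulting map by $g_x$ and write $p_x(v)=x+v+g_x(v)$. Since $\rho\leq r_0$, every point of $\M\cap B(x,\rho)$ has this form.

\subsection{Local bandwidths}
Let $V_x=\{\pi_{H_x}(y-x):y\in\X\cap B(x,\rho)\}$.

\begin{definition}
The \emph{bandwidth} $s_x$ is the least $s\geq h$ such that
\begin{equation}\label{eq:band}
4\dist(v,V_x)^2\leq s(s+|v|)\qquad\text{for all }v\in B_{H_x}(\rho/2).
\end{equation}
\end{definition}

Thus, in a ball of radius $\Lambda s_x$, the holes of $V_x$ have relative size at most $\Lambda^{-1/2}$. Whatever $k$ may be, this is dense enough to determine polynomials of degree $\lceil k\rceil$ once $\Lambda$ is large.

\begin{lemma}\label{lem:band}
For $p\in\M$, let $x(p)$ be a point of $\X$ nearest to $p$. On $\Omega$ we have $s_x\leq2\eta$ for all $x\in\X$, and $|p-x(p)|\leq s_{x(p)}$ for all $p\in\M$. For each fixed $p\in\M$ and all $t>0$,
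\[
\PP\big(\Omega\cap\{s_{x(p)}>th\}\big)\leq C\exp(-ct^d).
\]
\end{lemma}

\begin{proof}
We work on $\Omega$. If $|v|\leq\rho/2$, then $|p_x(v)-x|\leq\sqrt2|v|\leq\rho/\sqrt2$, so a point of $\X$ nearest to $p_x(v)$ lies in $B(x,\rho)$. Hence
\begin{equation}\label{eq:proj}
\dist(v,V_x)\leq\dist(p_x(v),\X)\leq\eta,
\end{equation}
and $s_x\leq2\eta$.

Now let $x=x(p)$ and $a=|p-x|$. Then $p=p_x(v)$ with $|v|\leq a$. Since $p_x$ is $\sqrt2$-Lipschitz, $\dist(v,V_x)\geq a/\sqrt2$. By \eqref{eq:band} we get $2a^2\leq s_x(s_x+a)$, and so $a\leq s_x$.

For the tail bound, let $t\geq1$ and $S=th$. Suppose first that
\begin{equation}\label{eq:parab}
\dist(q,\X)^2\leq S(S+|q-p|)\qquad\text{for all }q\in\M.
\end{equation}
Then $a\leq S$, and \eqref{eq:proj} gives $\dist(v,V_x)^2\leq S(S+a+\sqrt2|v|)\leq2S(S+|v|)$ for $|v|\leq\rho/2$. Thus $s_x\leq8S$.

If instead \eqref{eq:parab} fails at $q$, choose $j\geq0$ with $4^jS\leq S+|q-p|<4^{j+1}S$. Then $\dist(q,\X)>2^jS$. On $\Omega$ this forces $2^jS<\eta$, and hence $4^{j+1}S\leq4\eta^2/h\leq r_0$. For each such $j$, fix a deterministic cover of $\M\cap B(p,4^{j+1}S)$ by $C2^{jd}$ balls of radius $2^{j-1}S$ centred on $\M$. A ball of the cover containing $q$ misses $\X$. By Lemma \ref{lem:mass},
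\[
\PP\big(\Omega\cap\{s_{x(p)}>8th\}\big)\leq\sum_{j\geq0}C2^{jd}\exp(-c2^{jd}t^d)\leq C\exp(-ct^d).\qedhere
\]
\end{proof}

\subsection{A fit that does not depend on the smoothness}
In the orthonormal coordinates of $H_x$, consider the polynomials
\begin{equation}\label{eq:poly}
Q(v)=\sum_{|\beta|\leq\log n}a_\beta\frac{v^\beta}{\beta!},\qquad a_\beta\in H_x^\perp,\quad |a_\beta|\leq\log n.
\end{equation}

\begin{definition}
Let $Q_x$ minimize
\begin{equation}\label{eq:crit}
\max_{y\in\X\cap B(x,\rho)}\exp(-|v_y|/s_x)\,\big|y-x-v_y-Q(v_y)\big|,\qquad v_y=\pi_{H_x}(y-x),
\end{equation}
over the polynomials \eqref{eq:poly}. Among the minimizers of this convex problem we take the one with least $\sum|a_\beta|^2$. The \emph{patch} at $x$ is
\[
\M_x=\{x+v+Q_x(v):v\in B_{H_x}(s_x)\}.
\]
\end{definition}

On $\Omega$, the error of the patch is measured by
\[
u_x=g_x-Q_x,\qquad e_x=\max_{|v|\leq s_x}|u_x(v)|.
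\]

\begin{proposition}\label{prop:fit}
On $\Omega$, every $x\in\X$ satisfies $e_x\leq Cs_x^k$ and
\[
\|\dd_v^ju_x\|\leq Ce_x^{1-j/k}\qquad\text{for }|v|\leq s_x,\quad j=1,2.
\]
\end{proposition}

\begin{proof}
We drop the subscript $x$.

\emph{Step 1.} We claim that there is a constant $C_1\geq1$ such that, for every ball $B\subseteq B_H(\rho/2)$ of radius $r$,
\begin{equation}\label{eq:markov}
r^j\sup_B\|\dd^ju\|\leq C_1\Big(\sup_B|u|+r^k\Big),\qquad j=1,2.
\end{equation}
On the unit ball, every partial derivative of a polynomial \eqref{eq:poly} is bounded by $\exp(\sqrt d)\log n$. Let $U$ be the Taylor polynomial of $g$ of degree $m$ minus that of $Q$ of degree $m+1$, both taken at the centre of $B$. Since $r\log n\leq1$ and $m+1\geq k$, we have on $B$
\[
\|\dd^j(u-U)\|\leq Cr^{k-j}+Cr^{m+2-j}\log n\leq Cr^{k-j},\qquad j=0,1,2.
\]
As $U$ has degree at most $m+1$, we also have $r^j\sup_B\|\dd^jU\|\leq C\sup_B|U|$. This follows from scaling and the equivalence of norms, applied to the scalar polynomials $\langle U,\nu\rangle$ for unit vectors $\nu$. The two inequalities give \eqref{eq:markov}.

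\emph{Step 2.} We bound $e$ by a norming argument, as in \cite{Wen}. The Taylor polynomial of $g$ of degree $m$ at $0$ has the form \eqref{eq:poly}, so the minimum of \eqref{eq:crit} is at most $C\sup_{t>0}t^k\exp(-t/s)\leq Cs^k$. Hence
\[
|u(v)|\leq Cs^k\exp(|v|/s)\qquad\text{for }v\in V.
\]
Let $\Lambda=16C_1^2$ and $B=B_H(\Lambda s)$. This ball is contained in $B_H(\rho/2)$ because $s\leq2\eta$. By \eqref{eq:band}, every ball of radius $\sqrt\Lambda s$ inside $B$ meets $V$. So every point of $B$ is within $2\sqrt\Lambda s$ of $V\cap B$, and \eqref{eq:markov} gives
\[
\sup_B|u|\leq C\exp(\Lambda)s^k+2\sqrt\Lambda s\sup_B\|\dd u\|
\leq C\exp(\Lambda)s^k+\tfrac12\Big(\sup_B|u|+\Lambda^ks^k\Big).
\]
Therefore $e\leq\sup_B|u|\leq Cs^k$.

\emph{Step 3.} We may assume that $e>0$. Let $r=\min\{s,e^{1/k}\}$, so that $r\geq ce^{1/k}$ by Step 2. Each point of $B_H(s)$ lies in a ball of radius $r$ contained in $B_H(s)$. Applying \eqref{eq:markov} to that ball gives the bounds on the derivatives.
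\end{proof}

\section{Approximating the reach}\label{sec:approx}

When we write $y\in\M_x$, the tangent space and second fundamental form at $y$ are those of the graph of $Q_x$. With this convention, $\|\II_y\|$ is defined, and so are $\theta(y,y')$ and $F(y,y')$ for $y'\neq y$. All three can be computed from the sample.

On $\Omega$, we associate with $y=x+v+Q_x(v)\in\M_x$ the point $\bar y=p_x(v)\in\M$, so that $|y-\bar y|\leq e_x$. By Lemma \ref{lem:band},
\begin{equation}\label{eq:cover}
\text{every }p\in\M\text{ is equal to }\bar y\text{ for some }y\in\M_{x(p)}.
\end{equation}

\begin{proposition}\label{prop:compare}
There is a constant $C_2$ such that the following hold on $\Omega$, for all $y\in\M_x$ and $y'\in\M_{x'}$, with $e=e_x+e_{x'}$.
\begin{enumerate}
\item[(i)] $\big|\|\II_y\|-\|\II_{\bar y}\|\big|\leq C_2e_x^{1-2/k}$.
\item[(ii)] If $|y-y'|\geq\rho$, then $F(y,y')\leq\max\{\kappa_\ell+h^{k-2},\ \kappa+C_2e\}$.
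\item[(iii)] If $|y-y'|\geq\Rmin$, then $2/|y-y'|\leq\kappa+C_2(\theta(y,y')^2+e)$.
\item[(iv)] If $(\bar y,\bar y')$ is a bottleneck, then $|y-y'|\geq\Rmin$, $\theta(y,y')^2\leq C_2e$ and
\[
2/|y-y'|\geq F(y,y')\geq\kappa-C_2e.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $e\leq C\eta^k$. For the graph of a map $g\colon H\to H^\perp$, put $Ja=a+\dd_vg(a)$. At the point over $v$, the tangent projection and the norm of the second fundamental form are
\[
\pi=J(J^*J)^{-1}J^*,\qquad
\|\II\|=\max_{|a|=1}\frac{|(I-\pi)\,\dd^2_vg(a,a)|}{|Ja|^2}.
\]
Since $J^*J\geq I$, these are Lipschitz functions of $\dd_vg$ and of $(\dd_vg,\dd^2_vg)$, respectively, on bounded sets. Proposition \ref{prop:fit} now gives (i). It also shows that the tangent projections at $y$ and $\bar y$ differ by at most $Ce^{1-1/k}$. The vectors $y'-y$ and $\bar y'-\bar y$ differ by at most $e$.

For (ii), it follows that
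\[
|F(y,y')-F(\bar y,\bar y')|\leq C\rho^{-2}e^{1-1/k}\leq C\rho^{-2}\eta^{k-1}\leq h^{k-2}.
\]
If $|\bar y-\bar y'|<2R$, we conclude by Lemma \ref{lem:short}. Otherwise
\[
F(y,y')\leq2/|y-y'|\leq2/(2R-e)\leq\kappa+Ce.
\]

Now let $|y-y'|\geq\Rmin$, and write $\theta=\theta(y,y')$ and $\bar\theta=\theta(\bar y,\bar y')$. Since $2-2/k\geq1$,
\begin{equation}\label{eq:angle}
|\theta-\bar\theta|^2\leq Ce^{2-2/k}\leq Ce,\qquad
\left|\frac2{|y-y'|}-\frac2{|\bar y-\bar y'|}\right|\leq Ce.
\end{equation}
Together with $\kappa\geq F(\bar y,\bar y')\geq2(1-\bar\theta^2)/|\bar y-\bar y'|$, this proves (iii).

At a bottleneck we have $|y-y'|\geq2R-e\geq\Rmin$, $\bar\theta=0$ and $2/|\bar y-\bar y'|=\kappa$. So (iv) follows from \eqref{eq:angle} and $F(y,y')\geq2(1-\theta^2)/|y-y'|$.
\end{proof}

\section{Minimax rates: Upper bounds}\label{sec:upper}

For $x\in\X$, define the weight
\[
\omega_x=\exp\big(\sqrt{s_x/h}\,\big).
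\]
It dominates every power of $s_x/h$, but by Lemma \ref{lem:band} it has bounded moments at any fixed point $p\in\M$:
\begin{equation}\label{eq:omega}
(s_x/h)^k\leq C\omega_x,\qquad \EE\big[\omega_{x(p)}^j\one_\Omega\big]\leq C(j)\quad\text{for all }j\geq1.
\end{equation}
Here $C(j)$ is a constant that may also depend on $j$. We will estimate $\kappa$ and then take the reciprocal.

\begin{lemma}\label{lem:recip}
Let $\kappa^*\geq\rho$ be an estimator such that $\EE[|\kappa^*-\kappa|^j\one_\Omega]\leq C(j)n^{-j(k-2)/d}$ for all $j\geq1$. Then
\[
\EE|1/\kappa^*-R|\leq C\,\EE\big[|\kappa^*-\kappa|\one_\Omega\big]+Cn^{-k/d}.
\]
\end{lemma}

\begin{proof}
On $\Omega\cap\{\kappa^*\geq\kappa/2\}$ we have $|1/\kappa^*-R|\leq2\Rmax^2|\kappa^*-\kappa|$. By \eqref{eq:Omega} and Markov's inequality, the probability of the complement decays faster than any power of $n$. On the complement the loss is at most $\log n+\Rmax$.
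\end{proof}

\subsection{Estimating the reach in a known model}
Let $K$ be a constant so large that Proposition \ref{prop:fit} gives $C_2e_x\leq Ks_x^k$ and $C_2e_x^{1-2/k}\leq Ks_x^{k-2}$ on $\Omega$, and such that $K\geq C_2$. In the definitions below, the inner maxima run over $x,x'\in\X$, $y\in\M_x$ and $y'\in\M_{x'}$, and an empty maximum is ignored.

\begin{definition}
We set $\widetilde R=1/\widetilde\kappa$, where
\[
\widetilde\kappa=\max\Big\{\rho,\ \max_y\big(\|\II_y\|-Ks_x^{k-2}\big),\
\max_{|y-y'|\geq\Rmin}\Big(\frac2{|y-y'|}-K\big(\theta(y,y')^2+s_x^k+s_{x'}^k\big)\Big)\Big\}.
\]
\end{definition}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main2}]
We work on $\Omega$. Parts (i) and (iii) of Proposition \ref{prop:compare}, together with $\rho\leq1/\Rmax$, show that $\widetilde\kappa\leq\kappa$. If $\kappa=\kappa_\ell$, fix $p\in\M$ with $\|\II_p\|=\kappa$. Then \eqref{eq:cover} and part (i) give
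\[
\kappa-\widetilde\kappa\leq Cs_{x(p)}^{k-2}\leq Ch^{k-2}\omega_{x(p)}.
\]
If $\M$ has a bottleneck, fix one, say $(p,q)$. Then \eqref{eq:cover} and part (iv) give
\[
\kappa-\widetilde\kappa\leq C\big(s_{x(p)}^k+s_{x(q)}^k\big)\leq Ch^k\big(\omega_{x(p)}+\omega_{x(q)}\big).
\]
By Corollary \ref{cor:dich}, at least one of these cases occurs. The points $p$ and $q$ do not depend on the sample, so \eqref{eq:omega} and Lemma \ref{lem:recip} finish the proof.
\end{proof}

\subsection{Estimating the errors of the patches}
To dispense with $k$ and $K$, we use the second half of the sample. With $v_y=\pi_{H_x}(y-x)$ as before, let
\[
\widehat e_x=\max\big\{|y-x-v_y-Q_x(v_y)|:\ y\in\Y\cap B(x,\rho),\ |v_y|\leq s_x\big\},
\]
and let $\widehat e_x=0$ if there is no such $y$. Individual values $\widehat e_x$ may be much smaller than $e_x$, so we pool them.

\begin{definition}
The \emph{penalty} of the patch $\M_x$ is
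\[
\lambda_x=\omega_x^2\,\max_{x'\in\X}\frac{\widehat e_{x'}}{\omega_{x'}}.
\]
\end{definition}

\begin{proposition}\label{prop:cal}
On $\Omega$ we have $\lambda_x\leq Ch^k\omega_x^2$ for all $x\in\X$. Moreover, there is a constant $t_0\geq1$ with the following property. For each $t\geq t_0$, on $\Omega$ and with conditional probability at least $1-\exp(-ct^d)$ given $\X$,
\begin{equation}\label{eq:cal}
\text{every }x\in\X\text{ satisfies}\quad e_x\leq(th)^k\quad\text{or}\quad\lambda_x\geq C_2e_x.
\end{equation}
\end{proposition}

\begin{proof}
The points of $\Y\cap B(x,\rho)$ lie on the graph of $g_x$. Hence $\widehat e_x\leq e_x\leq Cs_x^k\leq Ch^k\omega_x$, which proves the first claim.

Condition on $\X$, and let $\X_t=\{x\in\X:e_x>(th)^k\}$. We may assume that this set is nonempty. Choose $z\in\X_t$ to maximize $e_z/\omega_z$. This choice does not involve $\Y$, and it will be enough to test the single patch $\M_z$.

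By Proposition \ref{prop:fit}, the map $u_z$ is $Ce_z^{1-1/k}$-Lipschitz on $B_{H_z}(s_z)$, and $s_z\geq ce_z^{1/k}$. So $B_{H_z}(s_z)$ contains a ball of radius $ce_z^{1/k}\geq cth$ on which $|u_z|\geq e_z/2$. The graph of $g_z$ over this ball lies in $B(z,\rho)$ and has probability at least $ct^d/n$. With conditional probability at least $1-\exp(-ct^d)$ it contains a point of $\Y$, and then $\widehat e_z\geq e_z/2$. In that case every $x\in\X_t$ satisfies
\[
\lambda_x\geq\omega_x^2\frac{e_z}{2\omega_z}\geq\omega_x^2\frac{e_x}{2\omega_x}=\frac{\omega_x}{2}\,e_x.
\]
Finally, $x\in\X_t$ implies $s_x\geq cth$. Hence $\omega_x\geq\exp(\sqrt{ct})\geq2C_2$ if $t_0$ is large enough.
\end{proof}

\subsection{Estimating the reach adaptively}

\begin{definition}
We set $\widehat R=1/\widehat\kappa$, where
\[
\widehat\kappa=\max\Big\{\rho,\ \max_y\big(\|\II_y\|-\lambda_x/h^2\big),\
\max_{|y-y'|\geq\rho}\big(F(y,y')-\lambda_x-\lambda_{x'}\big)\Big\}.
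\]
\end{definition}

None of $d,k,\Rmin,L,f_{\min}$ enters the construction of $\widehat R$.

\begin{proof}[Proof of Theorem \ref{main1}]
We work on $\Omega$. We bound $\widehat\kappa$ from above and from below, and then integrate.

\emph{Step 1.} Suppose that \eqref{eq:cal} holds for some $t\geq t_0$. Then, for every $x\in\X$,
\[
C_2e_x-\lambda_x\leq C_2(th)^k,\qquad C_2e_x^{1-2/k}-\lambda_x/h^2\leq C_2(th)^{k-2}.
\]
Indeed, both inequalities are clear if $e_x\leq(th)^k$. Otherwise $e_x^{1-2/k}\leq e_x/h^2$, and both left-hand sides are nonpositive. Parts (i) and (ii) of Proposition \ref{prop:compare} now give, for a constant $C_3$,
\begin{equation}\label{eq:up}
\widehat\kappa\leq\max\big\{\kappa_\ell+C_3(th)^{k-2},\ \kappa+C_3(th)^k\big\}.
\end{equation}
Let $Z$ be the least $t\geq t_0$ for which \eqref{eq:up} holds. By Proposition \ref{prop:cal},
\begin{equation}\label{eq:Z}
\PP(\Omega\cap\{Z>t\})\leq C\exp(-ct^d)\qquad\text{for all }t>0.
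\end{equation}

\emph{Step 2.} If $\kappa=\kappa_\ell$, fix $p$ with $\|\II_p\|=\kappa$. By \eqref{eq:cover}, Proposition \ref{prop:compare}(i) and the bounds on $e_x$ and $\lambda_x$,
\begin{equation}\label{eq:low1}
\widehat\kappa\geq\kappa-Cs_{x(p)}^{k-2}-\lambda_{x(p)}/h^2\geq\kappa-Ch^{k-2}\omega_{x(p)}^2.
\end{equation}
Otherwise, fix a bottleneck $(p,q)$. Since $\rho\leq\Rmin$, Proposition \ref{prop:compare}(iv) gives in the same way
\begin{equation}\label{eq:low2}
\widehat\kappa\geq\kappa-Ch^k\big(\omega_{x(p)}^2+\omega_{x(q)}^2\big).
\end{equation}

\emph{Step 3.} Since $\kappa_\ell\leq\kappa$, the bounds \eqref{eq:up}--\eqref{eq:low2} and \eqref{eq:omega} show that
\[
\EE\big[|\widehat\kappa-\kappa|^j\one_\Omega\big]\leq C(j)n^{-j(k-2)/d}\qquad\text{for all }j\geq1.
\]
Lemma \ref{lem:recip} therefore applies and gives the first assertion.

If $P\in\cP^k_\alpha$, then \eqref{eq:low2} holds and $\kappa-\kappa_\ell\geq\alpha/\Rmax^2$. With $t=Z$, the first entry of the maximum in \eqref{eq:up} exceeds $\kappa$ only on the event $A=\{Zh>c\alpha^{1/(k-2)}\}$. Thus
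\[
|\widehat\kappa-\kappa|\leq Ch^k\big(Z^k+\omega_{x(p)}^2+\omega_{x(q)}^2\big)+Ch^{k-2}Z^{k-2}\one_A.
\]
By \eqref{eq:Z} and the Cauchy--Schwarz inequality,
\[
\EE\big[Z^{k-2}\one_{A\cap\Omega}\big]\leq C\exp\big(-cn\alpha^{d/(k-2)}\big).
\]
The second assertion now follows from Lemma \ref{lem:recip}.
\end{proof}

\section{Minimax rates: Lower bounds}\label{sec:lower}

Our examples are hypersurfaces of $\RR^{d+1}\subseteq\RR^D$. Call a family of hypersurfaces \emph{$k$-regular} if their reaches are bounded below and they are the images of a fixed compact connected manifold under smooth embeddings which are bounded in the H\"older norm $\cC^k$ and have uniformly injective differentials. By the inverse function theorem, a fixed dilation takes such a family into $\mathfrak C^k$, provided that $L$ is large enough. The uniform distributions then belong to $\cP^k$, provided that $f_{\min}$ is small enough. The dilation only changes constants, and we leave it implicit.

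We use Le Cam's inequality \cite{Yu}: if $P_0$ and $P_1$ have supports with reaches $R_0$ and $R_1$, then the sum of the risks of any estimator at $P_0$ and $P_1$ is at least $|R_0-R_1|(1-\TV(P_0,P_1))^n$. We take $P_0$ and $P_1$ to be uniform on hypersurfaces whose volumes are bounded below and which coincide outside sets of volume $O(\gamma^d)$. For small $\gamma$, the inequality becomes
\begin{equation}\label{eq:lecam}
\EE_0|R^*-R_0|+\EE_1|R^*-R_1|\geq|R_0-R_1|\exp(-Cn\gamma^d).
\end{equation}

Fix smooth functions $\chi\colon\RR^d\to\RR$ and $\chi_0\colon\RR\to\RR$, each supported in the unit ball, such that $\chi(w)=|w|^2/2$ for $|w|\leq1/2$ and $\chi_0=1$ near $0$. Perturbations such as $\gamma^k\chi(\cdot/\gamma)$ stay bounded in $\cC^k$ and tend to zero in $\cC^2$ as $\gamma\to0$.

\subsection{The two rates}

\begin{proof}[Proof of the lower bounds in Theorem \ref{main2}]
We follow the method of \cite[Section 7]{BHHS}, with $\gamma=n^{-1/d}$. Near a pole, the unit sphere is the graph of $\sqrt{1-|w|^2}$. Subtract $\gamma^k\chi(w/\gamma)$ from this function. By Theorem \ref{thm:known}(iii), the resulting family is $k$-regular. The curvature at the pole becomes $1+\gamma^{k-2}$, so the reach drops by at least $\gamma^{k-2}/2$. Now \eqref{eq:lecam} gives the first bound.

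For the second, fix a smooth connected hypersurface $\M$ with $R<R_\ell$, such as one of those in Lemma \ref{lem:bend} below. Let $(p,q)$ be a bottleneck, and put
\[
\Xi(y)=y+\gamma^k\chi_0\Big(\frac{|y-q|}{\gamma}\Big)\frac{p-q}{|p-q|}.
\]
The family $\Xi(\M)$ is $k$-regular. The map $\Xi$ is the identity near $p$ and moves $q$ a distance $\gamma^k$ towards $p$, along a line normal to $\M$ at $p$. By Theorem \ref{thm:known}(i), $R(\Xi(\M))\leq R(\M)-\gamma^k/2$. Also $R_\ell(\Xi(\M))\to R_\ell(\M)$. So for large $n$ both distributions lie in $\cP^k_{\alpha_0}\subseteq\cP^k_\alpha$, where $\alpha_0=(R_\ell(\M)-R(\M))/2$. We conclude by \eqref{eq:lecam}.
\end{proof}

\subsection{The gap needed for adaptation}
We construct a very smooth hypersurface whose reach can be increased by a modification on a small set, after which the reach is attained at a bottleneck.

\begin{lemma}\label{lem:bend}
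Let $l\geq4$. There are $b,c>0$ and, for all small $\gamma$, hypersurfaces $\M_0^\gamma$ and $\M_1^\gamma$ with the following properties. The family $\M_0^\gamma$ is $j$-regular for every $j$, the family $\M_1^\gamma$ is $l$-regular, and the two hypersurfaces coincide outside sets of volume $O(\gamma^d)$. Moreover, with $\delta=c\gamma^{l-2}$,
\[
R(\M_0^\gamma)\leq b^2,\qquad R(\M_1^\gamma)=b^2+\delta,\qquad R_\ell(\M_1^\gamma)\geq b^2+2\delta.
\]
\end{lemma}

\begin{proof}
We blunt the tips of a thin ellipsoid and bend it until a bottleneck of the right width appears.

\emph{Step 1: The ellipsoid and the bending maps.} In coordinates $(z,w)\in\RR\times\RR^d$, let $E=\{z^2+|w|^2/b^2=1\}$, with $b<1$. Put $\Delta=b^2+(1-b^2)|w|^2/b^2$. The principal curvatures of $E$ are $b\Delta^{-3/2}$ and, if $d\geq2$, $b^{-1}\Delta^{-1/2}$. They equal $b^{-2}$ at the tips $(\pm1,0)$. They are at most $b^{-2}-c_b|w|^2$ everywhere, for some $c_b>0$, and at most $2/b$ where $|z|\leq1/2$.

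Let $\Theta$ be a smooth odd function equal to $\pi$ on $[1/4,\infty)$. For $\tau\in[0,1]$, define
\begin{gather*}
\sigma_\tau(z)=\int_0^z\big(\cos\tau\Theta(t),\sin\tau\Theta(t)\big)\,\dd t,\qquad
\nu_\tau(z)=\big(-\sin\tau\Theta(z),\cos\tau\Theta(z)\big),\\
\Psi_\tau(z,w)=\big(\sigma_\tau(z)+w_1\nu_\tau(z),\,w_2,\dots,w_d\big).
\end{gather*}
Then $\Psi_0$ is the identity, and $\Psi_\tau$ is a rigid motion on each of $\{z\geq1/4\}$ and $\{z\leq-1/4\}$. For small $b$ and $|w|\leq b$, the singular values of $\dd\Psi_\tau$ lie in $[1/2,2]$, and $\dd^2\Psi_\tau$ is bounded independently of $b$ and $\tau$. So the immersion $\Psi_\tau|_E$ has curvature $O(1/b)$ where $|z|\leq1/2$. We fix $b$ so small that this curvature is at most $b^{-2}/2$.

The images of the two tips differ by the vector $(2\int_0^1\cos\tau\Theta,0,\dots,0)$. The integral is $1$ for $\tau=0$ and at most $-1/2$ for $\tau=1$. Hence some $\Psi_\tau$ identifies the tips.

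\emph{Step 2: Blunting.} Write $E=\{|z|=f(w)\}$, and let
\[
E_\gamma=\{|z|=f(w)+\epsilon\gamma^l\chi(w/\gamma)\},
\]
where $\epsilon>0$ is small and fixed. The tips do not move. The principal curvatures of the graph of $f$ are the eigenvalues of the symmetric matrix
\[
-(1+|\nabla f|^2)^{-1/2}\,G^{-1/2}(\nabla^2f)G^{-1/2},\qquad G=I+\nabla f\,\nabla f^{\mathsf T}.
\]
On $|w|\leq\gamma$ we have $\nabla f=O(\gamma)$, so the modification changes this matrix by
\[
-\epsilon\gamma^{l-2}(\nabla^2\chi)(w/\gamma)+O(\gamma^l).
\]
For small $\gamma$, the principal curvatures therefore remain positive, and $E_\gamma$ bounds a convex body. They are at most $b^{-2}-\epsilon\gamma^{l-2}/2$ where $|w|\leq\gamma/2$, and at most $b^{-2}-c_b\gamma^2/4+C\epsilon\gamma^{l-2}$ elsewhere. Since $l\geq4$, we can choose $\epsilon$ so that the last quantity is at most $b^{-2}-c_b\gamma^{l-2}/8$. Together with Step 1, this yields $\delta=c\gamma^{l-2}$ such that
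\begin{equation}\label{eq:curv}
\text{the immersion }\Psi_\tau|_{E_\gamma}\text{ satisfies }\|\II\|\leq(b^2+2\delta)^{-1}\text{ for all }\tau\in[0,1].
\end{equation}

\emph{Step 3: The choice of $\tau$.} Let $\tau^*>0$ be the first $\tau$ for which $\Psi_\tau|_{E_\gamma}$ is not injective. It exists by Step 1 and the openness of the set of embeddings. On $[0,\tau^*)$, the reach of $\Psi_\tau(E_\gamma)$ is continuous in $\tau$, by isotopy extension and Theorem \ref{thm:known}(iii).

By Blaschke's rolling theorem \cite[Section 3.2]{Sch}, a ball of radius $R_\ell(E_\gamma)$ rolls freely inside the convex hypersurface $E_\gamma$. So at $\tau=0$ the reach is $R_\ell(E_\gamma)\geq b^2+2\delta$. As $\tau\to\tau^*$, the images of two distinct points approach each other while their intrinsic distance stays bounded below. By Theorem \ref{thm:known}(ii), the reach tends to $0$. We may therefore choose $\tau<\tau^*$ for which the reach is exactly $b^2+\delta$. Set
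\[
\M_1^\gamma=\Psi_\tau(E_\gamma),\qquad \M_0^\gamma=\Psi_\tau(E).
\]
The assertions about $\M_1^\gamma$ follow from this choice and \eqref{eq:curv}.

By Theorem \ref{thm:known}(ii), the ball of radius $3\gamma$ about either tip meets $\M_1^\gamma$ only in the cap around that tip. In the rigidly moved coordinates at each tip, subtract
\[
\epsilon\gamma^l\chi(w/\gamma)\,\chi_0\big((|z|-1)/\gamma\big)
\]
from $|z|$. This defines a diffeomorphism of $\RR^{d+1}$ which takes $\M_1^\gamma$ to $\M_0^\gamma$ and tends to the identity in $\cC^2$. So for small $\gamma$ the hypersurface $\M_0^\gamma$ is embedded, with reach at least $b^2/2$. Its reach is at most $b^2$ because of the curvature at its tips. Finally, the maps $\Psi_\tau|_E$ are bounded in every $\cC^j$, so the family $\M_0^\gamma$ is $j$-regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Apply Lemma \ref{lem:bend} with $\gamma=(\zeta\log n/n)^{1/d}$, where $\zeta>0$ is to be chosen. Let $P_0$ and $P_1$ be the uniform distributions on $\M_0^\gamma$ and $\M_1^\gamma$. Then $P_0\in\cP^{k'}$ and $P_1\in\cP^k_{\alpha_n}$, where $\alpha_n=\delta=a(\log n/n)^{(l-2)/d}$ and $a=c\zeta^{(l-2)/d}$. By \eqref{eq:lecam}, for large $n$ every estimator satisfies
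\[
\EE_0|R^*-R_0|+\EE_1|R^*-R_1|\geq\delta n^{-C\zeta}\geq n^{-(l-2)/d-C\zeta}.
\]
Since $l-2<\min\{k,k'-2\}$, we can choose $\zeta$ so that $(l-2)/d+C\zeta<\min\{k,k'-2\}/d$. The sum of the two risks is then not $O(n^{-(k'-2)/d}+n^{-k/d})$.
\end{proof}

\end{document}
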